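\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varphi}
\newcommand{\na}{\nabla_{\alpha}}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the generation of the magnetic island]
{Alfv\'en waves in a flowing plasma: a short proof of the generation of the
magnetic island}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhai, Zhang and Zhao on the magnetic
island for the MHD equations linearized at a sheared flow and a sheared magnetic
field in a channel. It rests on a conserved energy and on one elementary
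inequality for the Sturmian equation with a real parameter, and it yields
uniform convergence for $C^2$ profiles and $H^1$ data.
\end{abstract}

\maketitle

\section{Introduction}

An ideal incompressible plasma in the channel $\mathbb T\times[-1,1]$, with
velocity $U$, magnetic field $H$ and total pressure $P$, obeys
\begin{equation}\label{eq:MHD}
\left\{\begin{array}{l}
\pa_tU+U\cdot\nabla U-H\cdot\nabla H+\nabla P=0,\\
\pa_tH+U\cdot\nabla H-H\cdot\nabla U=0,\\
\nabla\cdot U=\nabla\cdot H=0,\qquad U_2|_{y=\pm1}=H_2|_{y=\pm1}=0.
\end{array}\right.
\end{equation}
We linearize at the equilibrium $U_s=(u(y),0)$, $H_s=(b(y),0)$ and write the
perturbations of $U$ and $H$ as $(\pa_y\psi,-\pa_x\psi)$ and
$(\pa_y\phi,-\pa_x\phi)$. Their averages in $x$ do not evolve. For a Fourier
mode $\al\neq0$, with $\Delta_\al=\pa_y^2-\al^2$, the linearized system is
\begin{equation}\label{eq:lin}
\left\{\begin{array}{l}
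\pa_t\Delta_\al\widehat\psi
+i\al\big(u\Delta_\al\widehat\psi-u''\widehat\psi
-b\Delta_\al\widehat\phi+b''\widehat\phi\big)=0,\\
\pa_t\widehat\phi+i\al\big(u\widehat\phi-b\widehat\psi\big)=0,\\
\widehat\psi|_{y=\pm1}=\widehat\phi|_{y=\pm1}=0.
\end{array}\right.
\end{equation}
Applying $\Delta_\al$ to the second line gives the equation for the current
density, and the two forms are equivalent because of the boundary conditions.
Let $\Delta_\al^{-1}:H^{-1}(-1,1)\to H_0^1(-1,1)$ be the Dirichlet inverse, and
for functions $\psi,\phi$ of $y$ put
\begin{equation}\label{eq:M}
\begin{split}
M_\al(\psi,\phi)&=\big(\Delta_\al^{-1}N(\psi,\phi),\ u\phi-b\psi\big),\\
N(\psi,\phi)&=(u\psi'-u'\psi-b\phi'+b'\phi)'-\al^2(u\psi-b\phi).
\end{split}
\end{equation}
Then \eqref{eq:lin} reads
$\pa_t(\widehat\psi,\widehat\phi)=-i\al M_\al(\widehat\psi,\widehat\phi)$. The
operator $M_\al$ is bounded on $X=H_0^1(-1,1)\times H_0^1(-1,1)$, so for data in
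$X$ the unique solution in $C(\R;X)$ is
\begin{equation}\label{eq:group}
(\widehat\psi,\widehat\phi)(t)=e^{-i\al tM_\al}(\widehat\psi_0,\widehat\phi_0).
\end{equation}

For a plasma at rest, the damping of Alfv\'en waves by phase mixing was studied
by Tataronis and Grossmann \cite{TG}, and was proved by Ren and Zhao \cite{RZ}
for positive, strictly monotone $b$. For a flowing plasma, Stern \cite{Stern}
showed that the condition $|u|\le|b|$ excludes growing modes. A formal analysis
of linear profiles led Hirota, Tatsuno and Yoshida \cite{HTY} to predict that,
when the magnetic shear dominates, part of the perturbation survives as a
magnetic island around the line $b=0$. Zhai, Zhang and Zhao \cite{ZZZ} proved
this for general monotone profiles. Later works treat other regimes: dominant
flow shear \cite{RWZ}, a strong sheared field \cite{LMZZ}, a constant field
\cite{Li}, and the dissipative problem near $u=0$, $b=y$ \cite{MZ}.

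The proof in \cite{ZZZ}, which is the only one we know, computes the resolvent
of $M_\al$. It solves a Sturmian equation for every $c$ in a complex
neighborhood of the spectrum, distinguishing nine configurations of the boundary
values of $u\pm b$. It then bounds a Wronskian from below up to the real axis
and passes to the limit in a contour integral. The purpose of this paper is to
prove the theorem without the resolvent.

The profiles are real and are subject to the following conditions.
\begin{itemize}
\item[1.] Regularity, $(\mathbf R)$: $u,b\in C^2([-1,1])$;
\item[2.] Island, $(\mathbf I)$: $u(0)=b(0)=0$;
\item[3.] Monotonicity, $(\mathbf M)$: $b'-|u'|\ge c_0$ on $[-1,1]$ for a
constant $c_0>0$.
\end{itemize}

\begin{theorem}\label{thm:main}
Suppose that $(\mathbf R)$, $(\mathbf I)$ and $(\mathbf M)$ hold and that
$\al\ne0$. On $0\le\pm y\le1$, let $\va_\pm$ be the solution of
\begin{equation}\label{eq:va}
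\pa_y\big((u^2-b^2)\pa_y\va_\pm\big)=\al^2(u^2-b^2)\va_\pm,\qquad
\va_\pm(\al,0)=1,\quad\pa_y\va_\pm(\al,0)=0,
\end{equation}
and for $0<\pm y\le1$ define
\begin{equation}\label{eq:Gamma}
\Gamma^\pm(\al,y)=\frac{u'(0)^2-b'(0)^2}{b'(0)}\,\va_\pm(\al,y)
\int_{\pm1}^y\frac{ds}{\big(u(s)^2-b(s)^2\big)\va_\pm(\al,s)^2}.
\end{equation}
Then the solution of \eqref{eq:lin} with data
$(\widehat\psi_0,\widehat\phi_0)(\al,\cdot)\in X$ behaves as follows when
$|t|\to\infty$.

\noindent 1. At $y=0$,
\[
\widehat\psi(t,\al,0)\to\frac{u'(0)}{b'(0)}\widehat\phi_0(\al,0),\qquad
\widehat\phi(t,\al,0)\equiv\widehat\phi_0(\al,0).
\]
2. For $0<\pm y\le1$,
\begin{align*}
\widehat\psi(t,\al,y)&\to-u(y)\Gamma^\pm(\al,y)\,\widehat\phi_0(\al,0),\\
\widehat\phi(t,\al,y)&\to-b(y)\Gamma^\pm(\al,y)\,\widehat\phi_0(\al,0).
\end{align*}
The convergence is uniform on $[-1,1]$ and weak in $H^1(-1,1)$.
\end{theorem}

\begin{remark}
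This contains \cite[Theorem 1.1]{ZZZ}, which asserts the same limits pointwise
in $y$, for $C^5$ profiles and data in $H^3\times H^4$. As in that theorem, no
rate of convergence is claimed.
\end{remark}

\begin{remark}
The proof has three steps. On the hyperplane $\phi(0)=0$, the operator $M_\al$
is self-adjoint for an explicit inner product (Section \ref{sec:red}). The
limiting profile is a steady solution, and subtracting it brings the data into
this hyperplane (Section \ref{sec:hom}). There the spectrum is absolutely
continuous, by the inequality \eqref{eq:key} (Section \ref{sec:inhom}). We use
no result of \cite{ZZZ}. The tools taken for granted are basic facts on Sobolev
spaces on an interval, Hardy's inequality, the spectral theorem and the
Riemann--Lebesgue lemma.
\end{remark}

\begin{remark}
Several ideas come from earlier work. The Sturmian equation, the formula
\eqref{eq:Gamma} and the integral operator in Section \ref{sec:hom} are those of
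\cite{ZZZ}. The inner product \eqref{eq:E} is the energy of Frieman and
Rotenberg \cite{FR} for the Lagrangian displacement. For $u=0$, $b=y$, the
symmetry of the ideal operator and the splitting off of its steady state also
appear in \cite{MZ}. For the Euler equations, a conserved quadratic form is
combined with spectral theory in \cite{LX,GNRS}. The passage from bounds on
spectral projections to absolute continuity is that of Kato's theory of smooth
operators \cite{Kato}; see also \cite[Section 2]{FP}. The closest relatives of
\eqref{eq:key} are the limiting absorption principles of \cite{WZZ,LMZZ}. These
concern a complex parameter approaching the spectrum and are proved by
compactness, whereas \eqref{eq:key} is a direct estimate at one real value of
the parameter.
\end{remark}

\section{Reduction of the problem to the Sturmian equation}\label{sec:red}

\noindent\textbf{Notations.} From now on $\al\neq0$ is fixed, hats are dropped
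and $M=M_\al$. Function spaces and integrals without limits refer to $(-1,1)$,
and $\|\cdot\|$ is the $L^2$ norm. Constants $C$ may depend on $\al,u,b$. We
write
\[
\na f=(f',\al f),\qquad L_af=-(af')'+\al^2af,\qquad m=b^2-u^2.
\]
If $a\na f\in L^2$, then $L_af\in H^{-1}$, and its value on $\bar g\in H_0^1$ is
$\int a\,\na f\cdot\overline{\na g}$.

By $(\mathbf I)$ and $(\mathbf M)$, the functions $b\pm u$ vanish at $0$ and
have derivatives at least $c_0$. Hence $m$ increases with $|y|$ on each side of
$0$, and
\begin{equation}\label{eq:m}
m\ge c_0^2y^2,\qquad m=m_0y^2+O(|y|^3),\qquad m_0=b'(0)^2-u'(0)^2>0.
\end{equation}
Also $b/y=\int_0^1b'(sy)\,ds\ge c_0$, and $b/y$, $u/y$, $u/b$ belong to
$C^1([-1,1])$.

Since $u\phi-b\psi$ vanishes at $0$, the range of $M$ lies in the closed
subspace
\[
X_0=\{(\psi,\phi)\in X:\ \phi(0)=0\}.
\]
To $Z=(\psi,\phi)\in X_0$ we attach the functions
\[
\xi=\xi_Z=\phi/b,\qquad\eta=\eta_Z=\psi-(u/b)\phi\in H_0^1,
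\]
with the convention that $\xi'$ is the derivative on $y\ne0$. For $Z,Y\in X_0$
we set
\begin{equation}\label{eq:E}
(Z,Y)_E=\int\Big(m\,\na\xi_Z\cdot\overline{\na\xi_Y}
+\na\eta_Z\cdot\overline{\na\eta_Y}\Big)dy.
\end{equation}

\begin{proposition}\label{prop:sa}
1. On $X_0$, the norm $\|\cdot\|_E$ is equivalent to that of $H^1\times H^1$,
and $M$ is self-adjoint for $(\cdot,\cdot)_E$.

\noindent 2. Let $c\in\R$ and $\cH=(u-c)^2-b^2$. For every $Z\in X_0$ there is
$F\in L^2$ such that
\begin{equation}\label{eq:sturm}
(\cH\eta_Z')'-\al^2\cH\eta_Z=F',\qquad\|F\|\le C(1+|c|)\|(M-c)Z\|_E.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Proof of 1.} Both $|b|$ and $\sqrt m$ are comparable to $|y|$, and
$\phi'=b\xi'+b'\xi$. Hardy's inequality $\|\phi/y\|\le2\|\phi'\|$, valid when
$\phi(0)=0$, therefore gives $\|\sqrt m\,\na\xi\|\le C\|\phi'\|$. If
$\phi\in C_c^\infty((-1,1)\setminus\{0\})$, then
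$\|\xi\|^2=-2\operatorname{Re}\int y\xi'\bar\xi$, so $\|\xi\|\le2\|y\xi'\|$ and
$\|\phi'\|\le C\|\sqrt m\,\na\xi\|$. Such $\phi$ are dense in
\begin{equation}\label{eq:dense}
\{\phi\in H_0^1:\ \phi(0)=0\}=H_0^1(-1,0)\oplus H_0^1(0,1),
\end{equation}
so the last bound holds on all of this space. As
$(\psi,\phi)\mapsto(\eta,\phi)$ is an isomorphism of $X_0$, the two norms are
equivalent.

Substituting $\psi=\eta+u\xi$ and $\phi=b\xi$, we find that almost everywhere
\begin{equation}\label{eq:subst}
\begin{gathered}
u\psi'-u'\psi-b\phi'+b'\phi=2u\eta'-(u\eta)'-m\xi',\\
u\psi-b\phi=u\eta-m\xi,\qquad u\phi-b\psi=-b\eta.
\end{gathered}
\end{equation}
Thus $N(Z)=L_m\xi-L_{2u}\eta-\Delta_\al(u\eta)$, while $\xi_{MZ}=-\eta$ and
$\eta_{MZ}=\Delta_\al^{-1}N(Z)+u\eta$. Since $L_1=-\Delta_\al$, the action of
$M$ is described by
\begin{equation}\label{eq:action}
\xi_{MZ}=-\eta_Z,\qquad L_1\eta_{MZ}=L_{2u}\eta_Z-L_m\xi_Z.
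\end{equation}
It follows that
\[
(MZ,Y)_E=\int\Big(2u\,\na\eta_Z\cdot\overline{\na\eta_Y}
-m\,\na\eta_Z\cdot\overline{\na\xi_Y}
-m\,\na\xi_Z\cdot\overline{\na\eta_Y}\Big)dy.
\]
This form is Hermitian, and $M$ is bounded. So $M$ is self-adjoint.

\noindent\textbf{Proof of 2.} Let $R=(M-c)Z$. By \eqref{eq:action},
$\xi_R=-\eta_Z-c\xi_Z$ and $L_1\eta_R=L_{2u-c}\eta_Z-L_m\xi_Z$. Eliminating
$\xi_Z$ and using $\cH=c^2-2uc-m$, we get
\[
L_{\cH}\eta_Z=L_m\xi_R-cL_1\eta_R.
\]
Hence \eqref{eq:sturm} holds with
$F=m\xi_R'-c\eta_R'-\al^2\int_0^y(m\xi_R-c\eta_R)\,ds$.
\end{proof}

\section{The homogeneous Sturmian equation}\label{sec:hom}

The homogeneous equation has to be solved only for $c=0$, where it produces the
island.

\begin{proposition}\label{prop:steady}
The problem \eqref{eq:va} has a unique $C^1$ solution, and $\va_\pm\ge1$. Let
$\Gamma=\Gamma^\pm$ for $\pm y>0$. Then
$Z_*=(\psi_*,\phi_*)=(-u\Gamma,-b\Gamma)$ belongs to $X$, and
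\[
MZ_*=0,\qquad\psi_*(0)=\frac{u'(0)}{b'(0)},\qquad\phi_*(0)=1.
\]
\end{proposition}

\begin{proof}
Write $\va=\va_\pm$ for $\pm y\ge0$. The problem \eqref{eq:va} is equivalent to
\[
\va=1+\al^2S\va,\qquad Sf(y)=\int_0^y\!\!\int_0^s\frac{m(z)}{m(s)}f(z)\,dz\,ds.
\]
Here $0\le m(z)/m(s)\le1$, so $S$ preserves nonnegativity and
$|S^nf(y)|\le\|f\|_{L^\infty}y^{2n}/(2n)!$. Therefore
$\va=\sum_{n\ge0}\al^{2n}S^n1\ge1$ is the unique continuous solution. It is
$C^1$, with $\va'=O(|y|)$ and $\va=1+O(y^2)$.

We can write $\Gamma=\kappa\va K$, where $\kappa=m_0/b'(0)$ and
$K(y)=\int_{\pm1}^y(m\va^2)^{-1}ds$ for $\pm y>0$. By \eqref{eq:m},
\[
K'=\frac1{m_0y^2}+O\Big(\frac1{|y|}\Big),\qquad
K=-\frac1{m_0y}+O\big(1+\big|\ln|y|\big|\big).
\]
So $yK\to-1/m_0$ as $y\to0$ from either side, and
$(yK)'=O(1+|\ln|y||)$ is square integrable. As $K(\pm1)=0$, we have
$yK\in H_0^1$. Multiplying by the $C^1$ functions $-\kappa\va\,u/y$ and
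$-\kappa\va\,b/y$ shows that $Z_*\in X$ and gives the stated values at $0$.

The identities \eqref{eq:subst} are pointwise, so they apply with $\xi=-\Gamma$
and $\eta=0$. They give $u\phi_*-b\psi_*=0$ and
$N(Z_*)=(m\Gamma')'-\al^2m\Gamma$. Now
\[
m\Gamma'=\kappa\big(m\va'K+1/\va\big)
\]
tends to $\kappa$ from both sides of $0$. For $y\neq0$ its derivative is the
bounded function $\al^2m\Gamma$, by \eqref{eq:va}. Hence $N(Z_*)=0$ as a
distribution on $(-1,1)$, and $MZ_*=0$.
\end{proof}

\section{The inhomogeneous Sturmian equation}\label{sec:inhom}

\subsection{The a priori estimate}

In this subsection $h\in C^2([-1,1])$ is a real function whose zeros are simple,
that is, $h^2+(h')^2>0$ on $[-1,1]$. Zeros at $\pm1$ are allowed. Constants
depend only on $h$ and $\al$.

\begin{proposition}\label{prop:key}
If $f\in H_0^1$ and $F\in L^2$ satisfy $(hf')'-\al^2hf=F'$ in the sense of
distributions, then
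\begin{equation}\label{eq:key}
\|f\|^2\le C\|f'\|\,\|F\|.
\end{equation}
\end{proposition}

When $\|F\|\ge\|f'\|$, this follows from Poincar\'e's inequality. We therefore
assume $\|F\|<\|f'\|$, and put
\[
\Lambda=\|f'\|^{1/2}\|F\|^{1/2},\qquad q=hf'-F.
\]
The equation says that
\begin{equation}\label{eq:q}
q'=\al^2hf.
\end{equation}
In particular $q\in H^1$. We need two lemmas: a Hardy inequality, and a bound
for $q$ near the zeros of $h$.

\begin{lemma}\label{lem:hardy}
We have $\|f\|\le C\|h\na f\|$.
\end{lemma}

\begin{proof}
Since $\int(hh'|f|^2)'=0$ and $\al\neq0$,
\[
\int\big(h^2+(h')^2\big)|f|^2
=\int h(h-h'')|f|^2-2\operatorname{Re}\int hh'f'\bar f
\le C\|h\na f\|\,\|f\|.
\]
The weight on the left has a positive minimum.
\end{proof}

\begin{lemma}\label{lem:flux}
If $h(y_0)=0$, then for all $y\in[-1,1]$,
\[
|q(y)|\le C\big(\Lambda+|y-y_0|^{3/2}\|f\|\big).
\]
\end{lemma}

\begin{proof}
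As $|h(y)|\le C|y-y_0|$, equation \eqref{eq:q} and the Cauchy--Schwarz
inequality give
\[
|q(y)-q(y_0)|\le C|y-y_0|^{3/2}\|f\|.
\]
It remains to bound $q(y_0)$. For $0<r\le1$, let $J\subset[-1,1]$ be an interval
of length $r$ containing $y_0$. Taking $L^2(J)$ norms in the identity
$q(y_0)=hf'-F-(q-q(y_0))$, we obtain
\[
r^{1/2}|q(y_0)|\le Cr\|f'\|+\|F\|+Cr^2\|f\|\le Cr\|f'\|+\|F\|.
\]
Choose $r=\|F\|/\|f'\|$, or let $r\to0$ if $F=0$. This gives
$|q(y_0)|\le C\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For $0<\delta\le1$, we regularize the sign of $h$ by the Lipschitz function
\[
\theta=\max\{-1,\min\{1,h/\delta\}\}.
\]
All constants below are independent of $\delta$. Multiply \eqref{eq:q} by
$\theta\bar f\in H_0^1$ and integrate by parts to get
\begin{equation}\label{eq:mult}
\int\theta h\,|\na f|^2=\int\theta F\bar f'-\int\theta'q\bar f.
\end{equation}
Since $\theta h=\min\{|h|,h^2/\delta\}\ge C^{-1}h^2$, the left side is at least
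$C^{-1}\|f\|^2$ by Lemma \ref{lem:hardy}. The first term on the right has
modulus at most $\Lambda^2$.

If $h$ has no zero, then $\theta'=0$ for small $\delta$, and we are done.
Otherwise $h$ has finitely many zeros, and
$\operatorname{dist}(y,h^{-1}(0))\le C|h(y)|$ because they are simple. So
$\theta'$ is supported within distance $C\delta$ of the zeros. As
$|\theta'|\le C/\delta$, we have $\|\theta'\|\le C\delta^{-1/2}$. Lemma
\ref{lem:flux} gives $|q|\le C(\Lambda+\delta^{3/2}\|f\|)$ on the support of
$\theta'$. Thus \eqref{eq:mult} implies
\[
\|f\|^2\le C\big(\Lambda^2+\delta^{-1/2}\Lambda\|f\|+\delta\|f\|^2\big).
\]
Fix $\delta$ so that $C\delta\le1/2$. Young's inequality then yields
\eqref{eq:key}.
\end{proof}

\subsection{Absolute continuity of the spectrum}

For a Borel set $A\subset\R$, let $|A|$ be its Lebesgue measure, and let
$\Pi(A)$ be the spectral projection of the self-adjoint operator $M$ on
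$(X_0,(\cdot,\cdot)_E)$.

\begin{proposition}\label{prop:ac}
If $|A|=0$, then $\Pi(A)=0$.
\end{proposition}

\begin{proof}
Let $c\in\R\setminus\{0\}$. The two factors of $\cH=(u+b-c)(u-b-c)$ have
nonvanishing derivatives. They have no common zero, since at such a point $b=0$,
whence $y=0$ and $c=0$. So the zeros of $\cH$ are simple, and \eqref{eq:sturm}
and Proposition \ref{prop:key} give
\begin{equation}\label{eq:obs}
\|\eta_Z\|^2\le C(c)\,\|Z\|_E\,\|(M-c)Z\|_E\qquad\text{for all }Z\in X_0.
\end{equation}
We shall not need to know how $C(c)$ depends on $c$.

Take $g\in C_c^\infty(-1,1)$ and $G=(g,0)\in X_0$, so that $\xi_G=0$ and
$\eta_G=g$. Let $\mu=(\Pi(\cdot)G,G)_E$ be the spectral measure of $G$. For a
Borel set $J$ and $Z=\Pi(J)G$,
\begin{equation}\label{eq:mu}
\mu(J)=\|Z\|_E^2=(Z,G)_E=-\int\eta_Z\,\overline{\Delta_\al g}
\le\|\eta_Z\|\,\|\Delta_\al g\|.
\end{equation}
If $J=\{0\}$, then $MZ=0$, so $\eta_Z=0$ by \eqref{eq:action}. Hence
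$\mu(\{0\})=0$. If $J$ is a bounded interval containing $c\ne0$, then
$\|(M-c)Z\|_E\le|J|\,\|Z\|_E$, and \eqref{eq:obs} gives
$\|\eta_Z\|^2\le C(c)|J|\mu(J)$. Together with \eqref{eq:mu}, this shows that
\begin{equation}\label{eq:density}
\mu(J)\le C(c)\|\Delta_\al g\|^2\,|J|.
\end{equation}

Let $D_k$ be the closed set of those $c$ for which $\mu(J)\le k|J|$ for every
bounded open interval $J\ni c$. By \eqref{eq:density}, the sets $D_1,D_2,\dots$
cover $\R\setminus\{0\}$. For any $\epsilon>0$, the null set $A\cap D_k$ can be
covered by countably many open intervals, each meeting $D_k$, of total length
less than $\epsilon$. So $\mu(A\cap D_k)\le k\epsilon$. It follows that
$\mu(A)=0$, that is, $\Pi(A)G=0$.

The kernel of $\Pi(A)$ is closed, so it contains $H_0^1\times\{0\}$. It is
invariant under $M$, and the second component of $M(g,0)$ is $-bg$. So it also
contains $(0,bg)$ for all $g\in H_0^1$. The functions $bg$ include
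$C_c^\infty((-1,1)\setminus\{0\})$, which is dense in the space
\eqref{eq:dense}. Therefore the kernel is all of $X_0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z_*$ be the steady state of Proposition \ref{prop:steady}. Since
$\phi_*(0)=1$, the difference $Z=(\psi_0,\phi_0)-\phi_0(0)Z_*$ lies in $X_0$.
Since $MZ_*=0$, formula \eqref{eq:group} becomes
\[
(\psi,\phi)(t)=\phi_0(0)Z_*+e^{-i\al tM}Z.
\]
The last term stays in $X_0$, so $\phi(t,0)=\phi_0(0)$ for all $t$.

For each $Y\in X_0$, the complex measure $(\Pi(\cdot)Z,Y)_E$ has a density
$\rho\in L^1(\R)$ by Proposition \ref{prop:ac}. By the Riemann--Lebesgue lemma,
\[
\big(e^{-i\al tM}Z,Y\big)_E=\int_\R e^{-i\al tc}\rho(c)\,dc\to0
\qquad\text{as }|t|\to\infty.
\]
The norms in Proposition \ref{prop:sa} being equivalent, this means that
$(\psi,\phi)(t)\to\phi_0(0)Z_*$ weakly in $H^1\times H^1$. The embedding
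$H^1(-1,1)\subset C([-1,1])$ is compact, so the convergence is uniform. Finally,
$Z_*(0)=(u'(0)/b'(0),1)$, and $Z_*=(-u\Gamma^\pm,-b\Gamma^\pm)$ for $\pm y>0$.
These are the limits in parts 1 and 2.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FP} R. L. Frank and A. Pushnitski, \emph{Kato smoothness and functions
of perturbed self-adjoint operators}, arXiv:1901.04731.

\bibitem{FR} E. Frieman and M. Rotenberg, \emph{On hydromagnetic stability of
stationary equilibria}, Rev. Mod. Phys. 32 (1960), 898--902.

\bibitem{GNRS} E. Grenier, T. T. Nguyen, F. Rousset and A. Soffer, \emph{Linear
inviscid damping and enhanced viscous dissipation of shear flows by using the
conjugate operator method}, J. Funct. Anal. 278 (2020); arXiv:1804.08291.

\bibitem{HTY} M. Hirota, T. Tatsuno and Z. Yoshida, \emph{Resonance between
continuous spectra: secular behavior of Alfv\'en waves in a flowing plasma},
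Phys. Plasmas 12 (2005), 012107.

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{Li} Z. Li, \emph{Linear stability, inviscid damping, and scattering for
monotone shear flows in 2D ideal MHD}, arXiv:2610.34867.

\bibitem{LX} Z. Lin and M. Xu, \emph{Metastability of Kolmogorov flows and
inviscid damping of shear flows}, Arch. Ration. Mech. Anal. 231 (2019);
arXiv:1707.00278.

\bibitem{LMZZ} H. Liu, N. Masmoudi, C. Zhai and W. Zhao, \emph{Linear damping
and depletion in flowing plasma with strong sheared magnetic fields}, J. Math.
Pures Appl. 158 (2022); arXiv:2103.14614.

\bibitem{MZ} N. Masmoudi and W. Zhao, \emph{Enhanced dissipation of the sheared
magnetic field for the two-dimensional MHD equations}, arXiv:2612.10426.

\bibitem{RWZ} S. Ren, D. Wei and Z. Zhang, \emph{Long time behavior of Alfv\'en
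waves in flowing plasma: the destruction of the magnetic island}, SIAM J. Math.
Anal. 53 (2021).

\bibitem{RZ} S. Ren and W. Zhao, \emph{Linear damping of Alfv\'en waves by phase
mixing}, SIAM J. Math. Anal. 49 (2017), 2101--2137.

\bibitem{Stern} M. E. Stern, \emph{Joint instability of hydromagnetic fields
which are separately stable}, Phys. Fluids 6 (1963), 636--642.

\bibitem{TG} J. Tataronis and W. Grossmann, \emph{Decay of MHD waves by phase
mixing. I}, Z. Physik 261 (1973), 203--216.

\bibitem{WZZ} D. Wei, Z. Zhang and W. Zhao, \emph{Linear inviscid damping and
vorticity depletion for shear flows}, Ann. PDE 5 (2019); arXiv:1704.00428.

\bibitem{ZZZ} C. Zhai, Z. Zhang and W. Zhao, \emph{Long-time behavior of
Alfv\'en waves in a flowing plasma: generation of the magnetic island}, Arch.
Ration. Mech. Anal. 242 (2021), 1317--1394. Our references are to the 2018
preprint, arXiv:1809.08544.

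\end{thebibliography}

\end{document}
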